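\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qus}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title[Quantum Schubert calculus for Fano Schubert varieties]{Quantum Schubert calculus for smooth Fano Schubert varieties in $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivariant quantum Monk-Chevalley formula for every smooth Fano Schubert variety in $G/B$, where $G$ has no factor of type $\ty E$. It is a recursion in divided difference operators whose main step is a logarithm. In type $\ty A$ we solve the recursion and deduce a Borel-type ring presentation over the integers. We also show that the formula fails in type $\ty E_6$.
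\end{abstract}

\maketitle

\section{Introduction}

Li, Rietsch and Yang \cite{LRY26} have conjectured a mirror description of the quantum cohomology of every smooth Fano Schubert variety. With this in view, Li, Song, Xiong and Yang \cite{LSXY} asked for a quantum Schubert calculus on Schubert varieties, and developed one for the divisor $\{V_\bullet\mid F_1\subset V_{n-1}\}$ of the complete flag variety $F\ell_n$. They obtained a ring presentation, a quantum Monk-Chevalley formula and quantum Schubert polynomials. The Monk-Chevalley formula multiplies a Schubert class by a divisor class, and it determines the whole ring together with its Schubert basis.

\begin{qus}\label{qus}
What is the quantum Monk-Chevalley formula for an arbitrary smooth Fano Schubert variety in $G/B$?
\end{qus}

For $G/B$ itself the answer is due to Fomin, Gelfand and Postnikov \cite{FGP} in type $\ty A$, and to Peterson and Fulton--Woodward \cite{FW} in general. Among non-homogeneous Schubert varieties in other flag varieties, the odd symplectic Grassmannians were treated by Pech \cite{Pe} and by Mihalcea and Shifler \cite{MS}. Recently, Chen and Kalashnikov \cite{CK} extended the ring presentation of \cite{LSXY} to a family of Fano Schubert varieties in partial flag varieties of type $\ty A$, defined by inclusions that all go in the same direction. They also defined quantum Schubert polynomials for that family. We answer Question \ref{qus} in types $\ty A,\ty B,\ty C,\ty D,\ty F$ and $\ty G$.

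Let $X=X_w\subset G/B$ be smooth and Fano, and let $\xi^u\in H_T^*(X)$, $u\leq w$, be the restrictions of the equivariant Schubert classes $\sigma^u$. Let $I(X)=\{i\mid s_i\leq w\}$, viewed as a Dynkin diagram. A node $i$ is a \emph{descent} if $ws_i<w$. In that case the divided difference operator $\partial_i$ acts on $H_T^*(X)$, sending $\xi^u$ to $\xi^{us_i}$ if $us_i<u$ and to $0$ otherwise. A \emph{degree} is a nonzero sum $d=\sum_{i\in I(X)}d_i\alpha_i^\vee$ with $d_i\in\bbZ_{\geq0}$. For any divisor class $\lambda$, the divisor axiom gives
\begin{equation}\label{eq:chev}
\lambda\star\xi^u=\lambda\cup\xi^u+\sum_d(\lambda\cdot d)\,q^dA_d(\xi^u),
\end{equation}
where $A_d(\sigma)=ev_{1*}(ev_2^*\sigma\cap[\Mbar_{0,2}(X,d)]^{\rm vir})$. So the task is to compute the operators $A_d=A_d^X$.

The answer is governed by a rooted forest on $I(X)$ whose roots are the descents (Proposition \ref{prop:forest}). Each non-descent is a \emph{child} of one of its neighbours, its \emph{parent}. The Schubert divisors of $X$ can be labelled $E_p$, $p\in I(X)$, so that numerically
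\begin{equation}\label{eq:Ep}
E_p\equiv\omega_p-\sum_{c\in\Ch(p)}\omega_c,
\end{equation}
where $\Ch(p)$ is the set of children of $p$. Here is our first main result.

\begin{thm}[Quantum Monk-Chevalley formula]\label{thm:main}
Let $X\subset G/B$ be a smooth Fano Schubert variety such that $I(X)$ has no component of type $\ty E$.
\begin{enumerate}
\item[(1)] If $i$ is a descent and $\alpha_i\cdot d\geq1$, then
\[
A_d=\begin{cases}\partial_i&\text{if }d=\alpha_i^\vee,\\
\partial_i\,A_{d-\alpha_i^\vee}\,\partial_i&\text{if }\alpha_i\cdot d=1,\\
0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
If every node is a descent, this covers all degrees. Otherwise, choose a descent $p$ with children as in Definition \ref{def:choice}. Then $E=E_p=X_{ws_p}$ is again smooth and Fano. Let $\iota:E\to X$ be the inclusion, and put
\[
H=[E],\qquad \bA_k=\sum_{H\cdot d=k}q^dA_d,\qquad \bA_k^E=\sum_{H\cdot d=k}q^dA^E_d,\qquad \bF=\bA^E_{-1}.
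\]
The following two rules hold, and they cover all the remaining degrees.
\begin{enumerate}
\item[(2)] $\displaystyle\sum_{k<0}\bA_k=\iota_*\log(1+\bF)\,\iota^*$.
\item[(3)] If $H\cdot d=\alpha_p\cdot d=0$, then $A_d=\partial_p\iota_*U_d-(H-\alpha_p)\,\partial_p\iota_*U_d\,\partial_p$, where $U_d$ is the coefficient of $q^d$ in $\bA_0^E\iota^*-\sum_{k\geq1}\frac{(-\bF)^k}{k!}\iota^*\bA_k$.
\end{enumerate}
\end{thm}

\noindent Each rule lowers the degree or the dimension. The map $\iota^*$ sends $\xi^u$ to the class with the same name or to zero, and $\iota_*\iota^*$ is the cup product with $H$. Thus only $\partial_i$ and the classical Chevalley formula are needed to evaluate \eqref{eq:chev}.

In type $\ty A$ the recursion has a closed solution. Put $\eps_i=1$ if $i$ is a descent, and $\eps_i=[E_p]$ if $i$ is a child of $p$. We lift $[E_p]$ to $H^2_T(G/B)$ as the right side of \eqref{eq:Ep} plus a constant in $H^2_T({\rm pt})$. A \emph{listing} of an interval $K\subset I(X)$ is an ordering $i_1,\dots,i_m$ of $K$ such that each $\{i_k,\dots,i_m\}$ is an interval and no node precedes its parent. Given a listing, put
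\[
\Theta_K=\tau_{i_1}\cdots\tau_{i_m}\,\partial_{i_{m-1}}\cdots\partial_{i_1},\qquad
\tau_i=\begin{cases}\eps_i\partial_i&\text{if $i$ has a parent in $K$,}\\ \partial_i&\text{otherwise.}\end{cases}
\]
This operator on $H_T^*(F\ell_n)$ does not depend on the listing. Call $d$ \emph{admissible} if it is the sum of the $\alpha_i^\vee$ over intervals $K_1<\dots<K_r$ that have listings, where consecutive intervals are separated by a single node which is the parent of both its neighbours.

\begin{thm}[Closed formula in type $\ty A$]\label{thm:A}
Let $X\subset F\ell_n$ be a smooth Fano Schubert variety. Then $A_d=0$ unless $d$ is admissible, and in that case
\[
A_d(\xi^u)=(-1)^{r-1}\prod_{p:\,E_p\cdot d<0}[E_p]\;\cup\;\big(\Theta_{K_1}\cdots\Theta_{K_r}\sigma^u\big)\big|_X .
\]
\end{thm}

\begin{example}
We set the equivariant parameters to zero. For the divisor of \cite{LSXY}, the only child is $n-1$, with parent $n-2$. We get $A_{\alpha_{n-1}^\vee}=\partial_{n-1}\circ\omega_{n-1}-1$, and $A_d=\partial_a\cdots\partial_{n-1}\cdots\partial_a\circ\omega_{n-1}$ for the interval $[a,n-1]$ with $a<n-1$. These give the last two terms of \cite[Theorem 1.3]{LSXY}.

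For $X_{s_1s_3s_2}=\{V_1\subset F_2\subset V_3\}\subset F\ell_4$, the nodes $1$ and $3$ are children of $2$, and
\[
\xi^{s_1}\star\xi^{s_1s_3}=q_1(\xi^{s_3s_2}-\xi^{s_1s_3})-q_1q_3(\xi^{s_2}-\xi^{s_1}-\xi^{s_3}).
\]
So, in contrast with $G/B$ and with the divisor above, degrees that are not coroots contribute.
\end{example}

Theorem \ref{thm:A} leads to a ring presentation. We now work non-equivariantly, with $\omega_i=x_1+\dots+x_i$, and with $q_i=0$ for $i\notin I(X)$. Write $i\to j$ if $j$ is a child of $i$. Let $M_X$ be the $n\times n$ matrix with diagonal $x_1,\dots,x_n$, with $-1$ on the subdiagonal and zeros below it, and with $(a,b+1)$-entry, for $a\leq b$, equal to
\[
q_a\cdots q_b\cdot\begin{cases}
\eps_b&\text{if }a\leftarrow a+1\leftarrow\dots\leftarrow b,\\
(-1)^{b-a}\eps_a&\text{if }a\to a+1\to\dots\to b,\\
0&\text{otherwise.}\end{cases}
\]
For $a=b$ the entry is $q_a\eps_a$. Let $\mathcal E_m^{K}$ be the coefficient of $z^m$ in the principal minor of $1+zM_X$ on the rows and columns in $K$. Let $a_k$ be maximal and $b_k$ minimal such that $F_{a_k}\subset V_k\subset F_{b_k}$ on $X$.

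\begin{thm}[Borel-type ring presentation]\label{thm:pres}
For every smooth Fano Schubert variety $X\subset F\ell_n$, the ring $QH^*(X,\bbZ)$ is the quotient of $\bbZ[x_1,\dots,x_n][q_i\mid i\in I(X)]$ by the relations
\[
\mathcal E_m^{[1,k]}=0\quad(m>k-a_k),\qquad \mathcal E_m^{[k+1,n]}=0\quad(m>b_k-k),\qquad 1\leq k\leq n.
\]
\end{thm}

\noindent For the Schubert divisor, this is \cite[Theorem 1.2]{LSXY}, with the same matrix. When all defining inclusions go in one direction, a presentation is also given in \cite{CK}.

The restriction on the Lie type in Theorem \ref{thm:main} cannot be removed.

\begin{thm}[Failure in type $\ty E$]\label{thm:E}
There is a smooth Fano Schubert variety of type $\ty E_6$ that has exactly one node $p$ with children, and for which rule {\rm(2)} is false.
\end{thm}

\subsection*{Methods and scope of the main results}
Rule (1) holds in all types. It adapts the Peterson--Woodward comparison \cite{Wo}; for $G/B$ see also \cite{LL}. For rules (2) and (3), we show that the $J$-function satisfies a second order equation of Toda type, as Kim \cite{Ki} did for $G/B$. This gives a quantum Lefschetz formula for $E\subset X$ of the shape used in \cite[Section 3]{LSXY}, although $E$ is not nef. We then carry out a Birkhoff factorization, in the sense of \cite{CG,Gu}, explicitly. That step needs the vanishing of $A_d^E$ for $H\cdot d\leq-2$, which we prove outside type $\ty E$.

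Theorem \ref{thm:main} leaves out finitely many varieties with connected $I(X)$. For these, Proposition \ref{prop:toda} still determines the $J$-function, but we have no comparable formula for $A_d$. We do not treat partial flag varieties or quantum Schubert polynomials.

Section 2 fixes notation and constructs the forest. Section 3 proves the three rules under the vanishing condition. Section 4 verifies that condition and proves Theorems \ref{thm:main} and \ref{thm:E}. Section 5 deals with type $\ty A$.

\section{Notations and the geometry of $X$}

\subsection{Schubert varieties of $G/B$}
Let $G$ be a simply connected complex semisimple group, with Borel subgroup $B$ and maximal torus $T$. We number Dynkin diagrams as in Bourbaki. We identify $H_2(G/B,\bbZ)$ with the coroot lattice, and a weight $\lambda$ with $c_1^T(G\times^B\mathbb C_{-\lambda})$. Let $\pi_i:G/B\to G/P_i$ be the $\bbP^1$-bundle attached to $i$. Then $\alpha_i$ is the class of its relative tangent bundle, and $\partial_i=\pi_i^*\pi_{i*}$. For a divisor class $\lambda$ we have
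\begin{equation}\label{eq:leib}
\partial_i\circ\lambda=(\lambda\cdot\alpha_i^\vee)+s_i(\lambda)\,\partial_i,\qquad\partial_i^2=0 .
\end{equation}

From now on $X=X_w$ is smooth and Fano. Its effective curve classes are generated by the $\alpha_i^\vee$ with $i\in I(X)$. We write $\equiv$ for numerical equivalence on $X$, and take neighbours inside $I(X)$. If $I(X)$ is disconnected, then $X$ is a product of Schubert varieties, one for each component. By the product formula \cite{Be}, $A_d$ is then zero unless $d$ is supported on one component, in which case it acts on that factor.

\subsection{The forest of $X$}
The next statement refines, for smooth varieties in $G/B$, the Fano criterion of \cite{LRY25}. Rooted forests play a similar role for Fano Bott manifolds \cite{HK}.

\begin{prop}\label{prop:forest}
\begin{enumerate}
\item If $i$ is a descent, then $c_1(X)\cdot\alpha_i^\vee=2$. For any other $i\in I(X)$, the map $\pi_i|_X$ is the blow-up of a smooth variety along a smooth centre of codimension two, and $c_1(X)\cdot\alpha_i^\vee=1$.
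\item There is a rooted forest on $I(X)$, whose roots are the descents and whose edges are Dynkin edges, such that \eqref{eq:Ep} holds. For a descent $p$ we have $E_p=X_{ws_p}$. If $i\in\Ch(p)$, then $E_p$ is the exceptional divisor of $\pi_i|_X$.
\end{enumerate}
\end{prop}

\begin{proof}
If $i$ is a descent, $X$ is a union of fibres of $\pi_i$. Otherwise $\pi_i|_X$ is birational onto a normal variety, has fibres of dimension at most one, and contracts the $K_X$-negative ray of $\alpha_i^\vee$. By \cite{An} and \cite[Theorem 1.2]{Wi}, such a contraction of a smooth projective variety is a blow-up as stated. This proves (1).

Call a positive coroot $\gamma$ an inversion if $w\gamma<0$, and a cover if $\ell(ws_\gamma)=\ell(w)-1$. The divisors $X_{ws_\beta}$, for $\beta$ a cover, form a basis of $H^2(X,\bbZ)$ by Poincar\'e duality. By the Chevalley formula, the covers form the dual basis. Let $\partial X$ be the sum of these divisors. Since $c_1(X)\equiv\sum_i\omega_i+\partial X$ \cite[Section 2.2]{Br}, part (1) shows that $\partial X$ is numerically the sum of the $\omega_i$ over the descents. An inversion is the class of a $T$-stable curve in $X$ through the open cell, so it is a nonnegative integer combination of covers. Hence the covers are the inversions $\gamma$ with $\partial X\cdot\gamma=1$. In particular:
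\begin{itemize}
\item[$(*)$] if $\beta$ is a cover, $i$ is a non-descent and $\beta-\alpha_i^\vee$ is a coroot, then $\beta-\alpha_i^\vee$ is a cover.
\end{itemize}

A cover $\beta$ involves exactly one descent $p$, with coefficient one. Its root space in the dual Lie algebra is spanned by brackets $[e_{i_1},[\dots,[e_{i_m},e_p]]]$. So if $\beta$ is not simple, we can choose $i=i(\beta)$ as in $(*)$. Put $i(\alpha_p^\vee)=p$ for descents $p$. The covers span $H_2(X)$, so $\beta\mapsto i(\beta)$ is onto $I(X)$, and hence bijective. Write $\beta_i$ for the cover with label $i$, and define the parent $p$ of a non-descent $i$ by $\alpha_i^\vee=\beta_i-\beta_p$. This defines a forest, and \eqref{eq:Ep} holds for $E_p=X_{ws_{\beta_p}}$ by duality. Since $E_p\cdot\alpha_i^\vee<0$, the divisor $E_p$ is the exceptional divisor of $\pi_i|_X$.

Finally, $\beta_i$ is the sum of the simple coroots of $i$ and its ancestors, and its support is connected. If $i$ were not adjacent to its parent $p$, then $p$ would have a parent $p'$, and $\beta_{p'}+\alpha_i^\vee=\beta_i-\alpha_p^\vee$ would be a coroot. By $(*)$ it would be a cover equal to $\beta_i-\beta_p+\beta_{p'}$, which contradicts linear independence.
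\end{proof}

In all types, $\eps_i\in H_T^*(X)$ denotes $1$ if $i$ is a descent, and the class of the exceptional divisor of $\pi_i|_X$ otherwise. Whenever $p$ is a descent with children, we use the notation $E,\iota,H,\bA_k,\bF$ of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:step}
Let $p$ be a descent with children.
\begin{enumerate}
\item $E$ is smooth and Fano. Its descents are the children of $p$ and the descents of $X$ other than $p$.
\item For a non-descent $i\notin\Ch(p)$ we have $\eps_i^E=\iota^*\eps_i$, so $i$ keeps its parent.
\item $\iota^*(H-\alpha_p)$ equals $\eps_p^E$ if $p\in I(E)$, and is zero otherwise.
\item Let $\nu_p=-\sum_{j\neq p}(\alpha_p\cdot\alpha_j^\vee)\,\omega_j-\sum_{c\in\Ch(p)}\omega_c$, with $j\in I(X)$. If $p\notin I(E)$, then $\nu_p=0$. Otherwise $\nu_p=\omega_{p'}$, where $p'$ is the parent of $p$ in $E$, and $p$ is the only child of $p'$ in $E$.
\end{enumerate}
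\end{lemma}

\begin{proof}
The divisor $E$ is smooth because it is exceptional. The rest of (1) follows from adjunction, \eqref{eq:Ep} and Proposition \ref{prop:forest}(1). In (2) we have $H\cdot\alpha_i^\vee=0$, so a curve of class $\alpha_i^\vee$ in $X$ that meets $E$ lies in $E$. Thus $\iota^*\eps_i$ is a multiple of $\eps_i^E$, and both have degree $-1$ on $\alpha_i^\vee$. By adjunction, $\iota^*(H-\alpha_p)$ is the class of the ramification divisor of $E\to\pi_p(X)$. This map is a blow-up if $p\in I(E)$ and an isomorphism otherwise, which gives (3). Finally, $H-\alpha_p\equiv\nu_p-\omega_p$, and $\nu_p$ has nonnegative coefficients. So (4) follows from (3) and from \eqref{eq:Ep} for $E$.
\end{proof}

\subsection{Terminal nodes}
A descent $p$ with children is \emph{terminal} in the following four cases.
\begin{itemize}
\item[(T0)] $H\equiv\alpha_p-\omega_p$. Equivalently, $p\notin I(E)$.
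\item[(T1)] $H\equiv\alpha_{p_0}+\dots+\alpha_{p_k}-\omega_{p_k}$ with $k\geq1$. Here $p=p_0,\dots,p_k$ is a path of descents with simple edges, and $p_1,\dots,p_k$ have no neighbours off the path.
\item[(T2)] The component of $p$ has type $\ty C_n$, $n\geq2$, the nodes $p,\dots,n$ are descents, and $H\equiv\alpha_p+\dots+\alpha_{n-1}+\frac12\alpha_n\equiv\omega_p-\omega_{p-1}$.
\item[(T3)] The component has type $\ty B_n$, $n\geq3$, or $\ty F_4$, the node $p$ is the long end of the double edge, and $H\equiv\frac12(\alpha_p-\omega_{p-1})\equiv\omega_p-\omega_{p-1}-\omega_{p+1}$.
\end{itemize}
The \emph{arm} of $p$ is the set of descents $i$ such that $\alpha_i$ occurs in this expression for $H$.

\begin{lemma}\label{lem:terminal}
\begin{enumerate}
\item Every component of $I(X)$ that contains a non-descent contains a terminal node.
\item Let $p$ be terminal, and suppose $\alpha_i\cdot d\leq0$ for all $i$ in its arm. Then $H\cdot d<0$ or $H\cdot d=\alpha_p\cdot d=0$. In the second case, for {\rm(T0)} and {\rm(T1)}, the degree $d$ vanishes at $p$ and at its neighbours.
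\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal connected set $K$ of descents in the component. If a neighbour of $K$ has its parent outside $K$, follow the successive parents until they reach another such set $K'$, and repeat. The node through which we enter $K'$ has its parent in $K'$, so we never turn back. As the diagram is a finite tree, we arrive at a set $K$ all of whose neighbours have their parents in $K$. Choose $p\in K$ with a child, and apply Lemma \ref{lem:step}(4).

If $\nu_p=0$, we have (T0). If $\nu_p=\omega_{p'}$ with $p'\in\Ch(p)$, then $\alpha_p\cdot\alpha_{p'}^\vee=-2$ and all neighbours of $p$ are children. This is (T2) or (T3). Otherwise $p_1=p'$ lies in $K$ and has no children in $X$. It is a descent of $E$ whose only child is $p_0=p$, so the lemma applies to $(E,p_1)$. Either $p_1$ is a leaf with $\alpha_{p_1}\cdot\alpha_{p_0}^\vee\in\{-1,-2\}$, or it has exactly one more neighbour $p_2$, and $\alpha_{p_1}\equiv2\omega_{p_1}-\omega_{p_0}-\omega_{p_2}$. In the latter case $p_2\in K$, and we continue. The path ends at a leaf, and gives (T1) or (T2).

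For (2), each term in the expression for $H$ by roots is nonpositive on $d$. So $H\cdot d\leq0$, with equality only if all terms vanish. For (T0) and (T1), this forces the coordinates of $d$ to vanish successively along the arm and then at the neighbours of $p$.
\end{proof}

\begin{defn}\label{def:choice}
The \emph{end nodes} are $n$ in type $\ty B_n$, and $n-1,n$ in type $\ty D_n$. A terminal node in a component of type $\ty B_n$ $(n\geq3)$ or $\ty D_n$ $(n\geq4)$ is \emph{special} if it is of kind {\rm(T3)} or its arm contains an end node. In Theorem \ref{thm:main}, $p$ is any terminal node, except that it must be special if its component has a special node.
\end{defn}

\subsection{Quantum cohomology}
Let $\mathbb K$ be the fraction field of $H_T^*({\rm pt})$, and let $V=H_T^*(X)\otimes_{H_T^*({\rm pt})}\mathbb K$. This is the ring of $\mathbb K$-valued functions on the fixed points, and it is generated by divisor classes. For a divisor class $\lambda$, put $\delta_\lambda q^d=(\lambda\cdot d)q^d$ and $\hat\lambda=\lambda+\hbar\delta_\lambda$. These act on $V(\!(\hbar^{-1})\!)[\![q]\!]$. We write $f_d$ for the coefficient of $q^d$ in $f$, and estimates $O(\hbar^k)$ refer to $\hbar\to\infty$. Givental's operator
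\[
S\sigma=\sigma+\sum_dq^d\,ev_{1*}\Big(\frac{ev_2^*\sigma}{\hbar-\psi_1}\cap[\Mbar_{0,2}(X,d)]^{\rm vir}\Big)
\]
satisfies \cite{Gi}
\begin{equation}\label{eq:S}
\hat\lambda\circ S=S\circ(\lambda\star{}+\hbar\delta_\lambda),\qquad S_d=A_d\,\hbar^{-1}+O(\hbar^{-2}).
\end{equation}
The $J$-function is $J=S1$. The space $\mathcal L=S(V[\hbar][\![q]\!])$ is stable under all $\hat\lambda$. For $\sigma\in V$, its only element of the form $\sigma+O(\hbar^{-1})$ is $S\sigma$.

\section{The three rules}
In this section $G$ has arbitrary type.

\subsection{Gromov-Witten invariants along a descent}

\begin{prop}\label{prop:descent}
Let $i$ be a descent. Then rule {\rm(1)} holds. If $\alpha_i\cdot d=0$, then $A_d$ commutes with $\partial_i$.
\end{prop}

\begin{proof}
Write $\pi=\pi_i$, $Y=\pi(X)$, $\bar d=\pi_*d$ and $k=\alpha_i\cdot d$. If $d=m\alpha_i^\vee$, the evaluation map lands in $X\times_YX$. For $m=1$ it is an isomorphism onto this space, and the moduli space is unobstructed. For $m\geq2$ its image has less than the virtual dimension. This settles the case $\bar d=0$.

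Let $\bar d\neq0$. The stacks $M=\Mbar_{0,2}(G/B,d)$ and $\bar M=\Mbar_{0,2}(G/P_i,\bar d)$ are smooth and irreducible \cite{KP}, and $\dim M-\dim\bar M=k+1$. Let $\phi:M\to\bar M$ be the natural map. Let $\zeta_X\in H_T^*(M)$ and $\zeta_Y\in H_T^*(\bar M)$ be the images of the virtual classes for $X$ and $Y$. By virtual localization \cite{GP}, $\zeta_X$ restricts to zero on a fixed component whose maps $f:C\to G/B$ do not land in $X$. On the other fixed components it restricts to the Euler class of $H^0(C,f^*N)-H^1(C,f^*N)$, where $N$ is the normal bundle of $X$. The same holds for $Y$, and $N$ is the pullback of the normal bundle of $Y$. Hence $\zeta_X=\phi^*\zeta_Y$ after localization.

For $k\geq2$, the dimension of $M$ exceeds that of $\bar M\times_{(G/P_i)^2}(G/B)^2$. So $A_d=0$ by the projection formula.

Now pull back $\pi$ along a general curve in $\bar M$. Sections of self-intersection $k$ of the resulting ruled surface are lifts of degree $d$. By the dimension count there is no section of self-intersection $\leq-2$, so the surface is $\mathbb F_0$ or $\mathbb F_1$. For $k\in\{-1,0,1\}$ of the right parity, exactly one such section passes through $k+1$ general points. Thus $M\to\bar M\times_{(G/P_i)^{k+1}}(G/B)^{k+1}$ is birational, for any choice of $k+1$ marked points. With $\bar A=A^Y_{\bar d}$, the projection formula gives
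\begin{gather*}
\pi_*A_d\pi^*=\bar A\quad(k=-1),\qquad A_d=\pi^*\bar A\pi_*\quad(k=1),\\
A_d\pi^*=\pi^*\bar A\ \text{ and }\ \pi_*A_d=\bar A\pi_*\quad(k=0).
\end{gather*}
Both assertions follow, since $\partial_i=\pi^*\pi_*$.
\end{proof}

\subsection{A quantum differential equation of $X$}
Fix a Weyl-invariant inner product, and let $\{\lambda_a\},\{\lambda^a\}$ be dual bases of the rational weight space. Put $n_i=\frac12(\alpha_i^\vee,\alpha_i^\vee)$ and $\Omega=\frac12\sum_a(\hat\lambda_a\hat\lambda^a-\lambda_a\lambda^a)$. The class $\sum_a\lambda_a\lambda^a$ lies in $H_T^*({\rm pt})$. We read $\hat\eps_i$ as $1$ when $i$ is a descent.

\begin{prop}\label{prop:toda}
In $QH_T^*(X)$ we have
\begin{equation}\label{eq:quad}
\tfrac12\sum_a(\lambda_a\star\lambda^a-\lambda_a\lambda^a)=\sum_{i\in I(X)}n_iq_i\eps_i .
\end{equation}
The series $J$ is the unique solution of $\Omega J=\sum_in_iq_i\hat\eps_iJ$ with constant term $1$.
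\end{prop}

\begin{proof}
By the divisor axiom, the left side of \eqref{eq:quad} equals
\[
\sum_d\tfrac12(d,d)\,q^d\,ev_*[\Mbar_{0,1}(X,d)]^{\rm vir}.
\]
The cycle here has codimension $2-c_1(X)\cdot d$. For $d=\alpha_i^\vee$ it is $\eps_i$, by Proposition \ref{prop:forest}. The only other degrees with $c_1(X)\cdot d\leq2$ are $\alpha_i^\vee+\alpha_j^\vee$ for non-descents $i,j$, possibly equal. Such curves are contracted by $X\to G/P_{\{i,j\}}$, which is birational onto its image. They do not cover $X$, so they contribute zero.

The differential equation follows from \eqref{eq:quad}, since $\hat\lambda J=S\lambda$ and $\hat\lambda\hat\mu J=S(\lambda\star\mu)$. The solution is unique because $\Omega$ multiplies the coefficient of $q^d$ by the invertible element $\frac12(d,d)\hbar^2+O(\hbar)$.
\end{proof}

Let $p$ be a descent with children. The class $\iota^*H$ is invertible after localization, because its values are tangent weights. Define
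\[
\bbT f=\sum_dq^d\,\Gamma_{H\cdot d}\;\iota^*f_d,\qquad
\Gamma_k=\prod_{m=1}^k(H+m\hbar),\quad\Gamma_{-k}=\prod_{m=0}^{k-1}(H-m\hbar)^{-1}\quad(k\geq0),
\]
where the sum includes $d=0$. Put $Q_d=q^d$ if $H\cdot d\geq0$, and $Q_d=q^d\prod_{m=0}^{k-1}(\hat H-m\hbar)$ if $H\cdot d=-k<0$. Then $\bbT$ commutes with all $\hat\lambda$, and
\begin{equation}\label{eq:TQ}
\bbT Q_d=q^d\prod_{m=1}^{H\cdot d}(\hat H+m\hbar)\,\bbT\quad(H\cdot d\geq0),\qquad \bbT Q_d=q^d\,\bbT\quad(H\cdot d<0).
\end{equation}

\begin{prop}\label{prop:lef}
We have $\bbT J=e^{q_p/\hbar}J^E$. If $H\cdot d<0$, then $J_d$ vanishes at the fixed points outside $E$.
\end{prop}

\begin{proof}
By \eqref{eq:Ep} and \eqref{eq:TQ}, moving $\bbT$ past the equation of Proposition \ref{prop:toda} changes $q_c\hat H$ into $q_c$ for $c\in\Ch(p)$, and $q_p$ into $q_p(\hat H+\hbar)$. Next we conjugate by $e^{q_p/\hbar}$, which replaces $\hat\lambda$ by $\hat\lambda+(\lambda\cdot\alpha_p^\vee)q_p$. This changes $\Omega$ into $\Omega+n_pq_p(\hat\alpha_p+\hbar+q_p)$, and $q_p(\hat H+\hbar)$ into $q_p(\hat H+\hbar+q_p)$. The other terms are unchanged in both steps. So $J'=e^{-q_p/\hbar}\bbT J$ satisfies
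\[
\Omega J'=\Big(\sum_{i\neq p}n_iq_i\hat\eps_i^E+n_pq_p(\hat H-\hat\alpha_p)\Big)J'.
\]
By Lemma \ref{lem:step}, $J^E$ satisfies the same equation. Hence $J'=J^E$.

The second assertion follows from the equation for $J$ by induction on $d$. Indeed, $H\cdot(d-\alpha_i^\vee)<0$ unless $i\in\Ch(p)$ and $H\cdot(d-\alpha_i^\vee)=0$. In that case $\hat\eps_i$ acts as multiplication by $H$, which vanishes outside $E$.
\end{proof}

\subsection{Birkhoff factorization}
Call a descent $p$ with children \emph{good} if $A_d^E=0$ whenever $H\cdot d\leq-2$. We refer to $H\cdot d$ as the \emph{level} of $q^d$.

\begin{prop}\label{prop:log}
If $p$ is good, then rules {\rm(2)} and {\rm(3)} hold.
\end{prop}

\begin{proof}
Call a series \emph{bounded} if each coefficient of level $k$ is $O(\hbar^k)$. Bounded series are closed under products, and under inverses when the constant term is $1$.

\emph{Step 1.} For $H\cdot d=-k<0$, equation \eqref{eq:S} for $E$ reads
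\[
(H-k\hbar)S^E_d-S^E_dH=\sum_{e}(H\cdot e)\,S^E_{d-e}A^E_e .
\]
Only $H\cdot e\geq-1$ occurs. By induction on $d$, the series $S^E$ is bounded, and its part of level $-k\leq0$ is $\bF^k/(k!\,\hbar^k)+O(\hbar^{-k-1})$. The same is then true of $\tilde S=e^{q_p/\hbar}S^E$.

\emph{Step 2.} Put $R(f)=\tilde S^{-1}\bbT f$. Call $f\in\mathcal L$ \emph{compatible} if all coefficients of $R(f)$ are polynomial in $\hbar$, and all coefficients of $f$ of negative level vanish outside $E$. By Proposition \ref{prop:lef}, $J$ is compatible. The operators $\hat\lambda$ and $Q_d$ preserve compatibility. For the first condition this follows from \eqref{eq:S} and \eqref{eq:TQ}. For the second, note that outside $E$ the product $\prod_{m=0}^{k-1}(\hat H-m\hbar)$ kills the levels $0,\dots,k-1$. Since divisors generate $V$, each $\eta\in V[\hbar]$ is therefore the constant term of a compatible series $J^\eta$.

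We claim that $S\sigma$ is compatible for every $\sigma\in V$. Start with $f=J^\sigma$, and run through the degrees $d$ in order of increasing $\sum d_i$. At each $d$ we subtract some $Q_dJ^\eta$ to arrange $f_d=O(\hbar^{-1})$; this leaves the earlier coefficients unchanged. If $H\cdot d\geq0$, take $\eta$ to be the polynomial part of $f_d$. If $H\cdot d=-k<0$, take $\eta$ with $\iota^*\eta=R(f)_d$, so that afterwards $R(f)_d=0$. In degrees $e<d$ the series $\bbT f$ is bounded, and hence so is $R(f)$. Therefore
\[
\Gamma_{-k}\,\iota^*f_d=\sum_{0\leq e<d}\tilde S_{d-e}R(f)_e=O(\hbar^{-k}).
\]
As $\Gamma_{-k}^{-1}=O(\hbar^{k-1})$ and $f_d$ vanishes outside $E$, we get $f_d=O(\hbar^{-1})$. The limit of this process is compatible and has the form $\sigma+O(\hbar^{-1})$. So it is $S\sigma$.

\emph{Step 3.} We now have
\begin{equation}\label{eq:birk}
\bbT S=\tilde SR
\end{equation}
for a series of operators $R$ that is polynomial in $\hbar$ in each degree, with constant term $\iota^*$. Both $\bbT S$ and $\tilde S^{-1}$ are bounded, and their nonconstant coefficients of level $k\geq0$ are $O(\hbar^{k-1})$. Their product $R$ has the same two properties. Being polynomial, $R-\iota^*$ has only positive levels $k$, of degree at most $k-1$ in $\hbar$.

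Compare the coefficients of $\hbar^{-k}$ in level $-k<0$ of \eqref{eq:birk}. This gives
\[
\frac{(-1)^{k-1}}{(k-1)!}\,H^{-1}\iota^*\bA_{-k}=\frac{\bF^k}{k!}\,\iota^* .
\]
By Step 2, the image of $\bA_{-k}$ vanishes outside $E$. Hence $\bA_{-k}=\frac{(-1)^{k-1}}k\iota_*\bF^k\iota^*$, which is rule (2).

Next compare the coefficients of $\hbar^{k-1}$ in each level $k\geq0$. Let $\varrho$ be the sum of these coefficients of $R$; it has only positive levels. We find that $\sum_{k\geq0}\iota^*\bA_k$ and $e^{\bF}(\bA_0^E\iota^*+\varrho)$ agree in all nonnegative levels. Multiplying by $e^{-\bF}$ and taking level zero gives $\iota^*A_d=U_d$ whenever $H\cdot d=0$.

By \eqref{eq:leib} we have $\partial_p=\partial_pH\partial_p$ and
\begin{equation}\label{eq:one}
1=\partial_p\iota_*\iota^*-(H-\alpha_p)\,\partial_p\iota_*\iota^*\partial_p .
\end{equation}
If also $\alpha_p\cdot d=0$, then $A_d$ commutes with $\partial_p$. Composing \eqref{eq:one} with $A_d$ gives rule (3).
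\end{proof}

The next lemma controls the powers of $\bF$.

\begin{lemma}\label{lem:F}
Let $p$ be good.
\begin{enumerate}
\item For each $d$ we have $\sum(e,e')A^E_eA^E_{e'}=0$, where the sum is over $e+e'=d$ with $H\cdot e=H\cdot e'=-1$.
\item $\bF$ commutes with every $\delta_\lambda\bF$. In particular, if $\bF^2$ is concentrated in one degree $d$, and $\frac32d$ is not in the coroot lattice, then $\bF^3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard \eqref{eq:quad} for $E$ as an identity of multiplication operators, and take level $-2$. The right side contributes nothing, because $\eps_i^E=1$ whenever $q_i$ has negative level. This is (1). Level $-2$ of $[H\star,\lambda\star]=0$ on $E$ gives the commutation in (2). It follows that $\delta_\lambda(\bF^3)=\frac32\bF\,\delta_\lambda(\bF^2)=\frac32(\lambda\cdot d)\bF^3$ for all $\lambda$.
\end{proof}

\section{Quantum Monk-Chevalley formula for $X$}

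It remains to show that the node of Definition \ref{def:choice} is good. By the product formula we may assume that $I(X)$ is connected. Let $\Delta(X)=\{d\mid A_d\neq0\}$. To \emph{raise} a degree $d$ at $i$ is to replace it by $d+\alpha_i^\vee$, provided that $\alpha_i\cdot d=-1$.

Suppose that $p$ is terminal and good. By Lemma \ref{lem:terminal} and the three rules, every element of $\Delta(X)$ is obtained, by raising at nodes of the arm, from a degree $d\in\Delta(X)$ of one of the following sorts:
\begin{enumerate}
\item[(a)] a simple coroot of the arm;
\item[(b)] a degree occurring in a power of $\bF$;
\item[(c)] a degree with $H\cdot d=\alpha_p\cdot d=0$. For (T0) and (T1), it vanishes at $p$ and its neighbours, so that $U_d=A_d^E\iota^*$ and $d\in\Delta(E)$.
\end{enumerate}
We will also use the following consequence of rule (1) and $\partial_i^2=0$:
\begin{equation}\label{eq:sq}
A_eA_{e'}=0\quad\text{if $\alpha_i\cdot e\geq1$ and $\alpha_i\cdot e'\geq1$ for some descent $i$.}
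\end{equation}

\subsection{Vanishing in the classical types}
The \emph{profile} of $d$ is the sequence $y_j=d_j$, with two modifications. In type $\ty B_n$ we put $y_n=2d_n$. In type $\ty D_n$ the sequence ends with $y_{n-1}=d_{n-1}+d_n$. We put $y_0=0$. In these two types, $y_j-y_{j-1}$ is the coefficient of the standard basis vector $\mathbf e_j$ in $d$.

\begin{prop}\label{prop:classical}
Suppose that $I(X)$ is connected, of classical type, and has no special node. Then every terminal node is good, and every $d\in\Delta(X)$ has the following properties.
\begin{itemize}
\item[(P1)] In types $\ty A$ and $\ty C$, all $d_j\leq1$. In types $\ty B$ and $\ty D$, we have $d_j\leq1$ at the end nodes, and the profile is a word in $0$ and $1$ followed by a possibly empty string of $2$'s.
\item[(P2)] If $y_j=0$ and the profile has nonzero entries on both sides of $j$, then all neighbours of $j$ are children of $j$. In particular, $j$ is a descent.
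\item[(P3)] If $(y_{j-1},y_j)=(0,2)$, then $j$ is a non-descent, or $j=n$ in type $\ty B_n$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\dim X$, and then on $d$. For the small diagrams $\ty B_2=\ty C_2$, $\ty D_3=\ty A_3$ and $\ty D_2=\ty A_1\times\ty A_1$, the $\ty B,\ty D$ form of (P1)--(P3) follows from the $\ty A,\ty C$ form. So we may use it for them too.

Simple coroots have the three properties, and raising preserves them. Indeed, away from the end nodes, raising adds one to the middle entry of $(1,0,0)$, $(0,0,1)$ or $(1,1,2)$, where missing entries count as zero. At an end node it changes $d_j$ from $0$ to $1$, and the preceding entry of the profile is $1$. At the node $n$ of $\ty C_n$ it never applies. By rule (1), this settles the case in which all nodes are descents.

Let $p$ be terminal. In case (T1) we may assume $p_k=1$, after reflecting the diagram in type $\ty A$. In types $\ty B$ and $\ty D$ we have $p\leq n-2$, and $E$ has no special node. To see this, note that a special node of $E$ would be the parent of its neighbour on the side of the node $1$. It would thus not be a child of $p$, and by Lemma \ref{lem:step} it would already be special in $X$. So the induction hypothesis applies to the factors of $E$.

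For $d\in\Delta(E)$, the number $-H\cdot d$ is $y_{p+1}-y_p$ in case (T1), and $y_{p-1}-y_p$ in case (T2). In case (T0) it is $y_{p-1}$ or $y_{p+1}$, and $y_p=0$. The children of $p$ are descents of $E$, so (P1) and (P3) give $-H\cdot d\leq1$. Thus $p$ is good.

A degree in $\Delta(E)$ with $H\cdot d=-1$ or $\alpha_p\cdot d=0$ also satisfies (P1)--(P3) for $X$. For (P2), the node $j$ has at least two children in $E$. So it is not the parent of $p$, and it has the same neighbours and children in $X$. For (P3), the only new descent is $p$, and $(y_{p-1},y_p)=(0,2)$ would give $H\cdot d=0$ and $\alpha_p\cdot d=2$.

Consider sort (b). Write $\bF=\bF_-+\bF_+$, according to whether the level $-1$ comes from $y_{p-1}$ or from $y_{p+1}$. Both parts occur only in case (T0), where they act on different factors and commute. By (P1) and \eqref{eq:sq} at the child $p\pm1$, we have $\bF_-^2=0$, and also $\bF_+^2=0$ in types $\ty A$ and $\ty C$.

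In types $\ty B$ and $\ty D$, put $c=p+1$ and $\gamma=\mathbf e_c+\mathbf e_{c+1}$. A degree $e$ of $\bF_+$ has $(y_p,y_c)=(0,1)$ or $(1,2)$. By (P1) and (P2), it satisfies $\alpha_c\cdot e\geq1$ unless $e=\gamma$. By \eqref{eq:sq}, every nonzero product in $\bF_+^2$ therefore involves $A^E_\gamma$. Moreover, $(\gamma,e)=2-\alpha_c\cdot e$, and by rule (1) this vanishes only for $e=\alpha_c^\vee$. Apply Lemma \ref{lem:F}, with the variables of the left factor set to zero in case (T0). It shows that $\bF_+^2$ is concentrated in degree $2\mathbf e_c$, and that $\bF_+^3=0$.

So a degree of sort (b) is a sum of at most one degree of $\bF_-$ and at most one degree of $\bF_+$ or $\bF_+^2$. It satisfies (P1)--(P3), because $c$ is a non-descent of $X$, and because in case (T0) all neighbours of $p$ are children.

For sort (c), only (T2) remains. Since $\bF^2=0$, either $d\in\Delta(E)$, or $d=e+e'$ with $e$ a degree of $\bF$, $e'\in\Delta(X)$ and $H\cdot e'=1$. By (P1) and (P2), $e$ is supported on nodes $\leq p-1$ and $e'$ on nodes $\geq p$, with $e_{p-1}=e'_p=1$. So $d$ has the required properties.
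\end{proof}

\subsection{Vanishing for the remaining nodes}

\begin{prop}\label{prop:rest}
Special nodes are good. So are all terminal nodes in types $\ty F_4$ and $\ty G_2$.
\end{prop}

\begin{proof}
If $p$ is of kind (T0) and all components of $I(E)$ have type $\ty A$ or $\ty C$, then $p$ is good by (P1). This covers the special nodes of kind (T0), the type $\ty G_2$, and the kind (T0) at $p=1,3$ in $\ty F_4$.

For the other special nodes we may assume, by symmetry in type $\ty D$, that $n$ is a node of kind (T0) for $E$. It is good by the previous paragraph. Let $E'\subset E$ be the corresponding divisor, of type $\ty A_{n-1}$, and let $\bF'$ be the corresponding series.

\emph{Type $\ty B_n$, $p=n-1$.} The degrees of $\bF'$ have $d_{n-1}=1$, so $\bF'^2=0$ by \eqref{eq:sq}. Hence
\begin{equation}\label{eq:B}
\Delta(E)\subset\Delta(E')\cup\{\alpha_n^\vee\}\cup\{d+\alpha_n^\vee\mid d\in\Delta(E'),\ d_{n-1}=1\}.
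\end{equation}
On this set $-H\cdot d=d_{n-2}+d_n-d_{n-1}\leq1$.

\emph{Type $\ty D_n$, $p=n-2$.} We need $d_{n-3}+d_{n-1}-d_{n-2}\leq1$ on $\Delta(E)$. Raising at $n$ does not change this number, and it is zero for sort (a). For sort (c) the bound follows from (P1) and (P2), since $n-1$ is a descent of $E'$. For a degree of $\bF'^k$ we have $d_{n-3}\leq k=d_{n-2}$. The part $\delta_{\omega_{n-1}}\bF'$ of $\bF'$ with $d_{n-1}=1$ commutes with $\bF'$, and has square zero by \eqref{eq:sq}. So $d_{n-1}\leq1$, as required.

\emph{Type $\ty F_4$.} The cases left are (T0) at $p=4$, (T1) at $p=3$ and (T3) at $p=2$. In the first, $E$ has type $\ty B_3$ with descent $3$, and we need $d_3\leq1$ on $\Delta(E)$. This is (P1) if $E$ has no special node, and follows from the argument for \eqref{eq:B} otherwise.

In the other two cases, Lemma \ref{lem:step} gives a chain $X_0\subset X_1\subset X_2$ of divisors, with terminal nodes $4$ for $X_1$ and $3$ for $X_2$. Here $X_2=X$ in case (T1), and $X_2=E$ in case (T3). The variety $X_0$ has type $\ty B_3$ and descents $2,3$. By Lemma \ref{lem:step}(4), $1$ cannot be a child of $2$, so $X_0$ is the full flag variety. Writing degrees as $d_1d_2d_3d_4$, rule (1) gives
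\[
\Delta(X_0)\subset\{1000,\,0100,\,1100,\,0010,\,0110,\,1110,\,1210\}.
\]
The series $\bF$ for $X_1$ involves the last four. Apart from $1220$, a sum of two of them determines its summands, and these are not orthogonal. By Lemma \ref{lem:F}, $\bF^2$ is concentrated in degree $1220$ and $\bF^3=0$. Thus
\[
\Delta(X_1)\subset\Delta(X_0)\cup\{1220,\,0001,\,0011,\,0111,\,1111,\,1211\}.
\]
Here $d_2-d_3\leq1$, so $3$ is good for $X_2$.

The series $\bF$ for $X_2$ involves $0100,1100,1210,1211$. All sums of two of these are distinct, and only the last two are orthogonal. So $\bF^2$ is concentrated in degree $2421$ and $\bF^3=0$. Hence $\Delta(X_2)$ is obtained by raising at $3$ and $4$ from these five degrees and from $1000,0010,0001$. Such raising fixes $d_1$ and permutes the entries of $(d_4,\,d_3-d_4,\,d_2-d_3)$. For each of the eight starting degrees, all three entries are at least $d_1-1$. So $d_1+d_3-d_2\leq1$ on $\Delta(X_2)$, which is the assertion for (T3).
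\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:E}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Rule (1) is Proposition \ref{prop:descent}. Since $(d,d)>0$, some $i\in I(X)$ has $\alpha_i\cdot d\geq1$, so rule (1) suffices when all nodes are descents. Otherwise the node $p$ exists by Lemma \ref{lem:terminal}(1), and $E$ is smooth and Fano by Lemma \ref{lem:step}. The node is good by Propositions \ref{prop:classical} and \ref{prop:rest}, so Proposition \ref{prop:log} gives rules (2) and (3). By Lemma \ref{lem:terminal}(2), the three rules cover every degree.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:E}}]
For this proof, label $\ty E_6$ as a chain $1,\dots,5$ with a node $0$ attached to $3$. Let $v$ be the longest element of $S_6=\langle s_1,\dots,s_5\rangle$, and consider
\[
F\ell_6=X_v\ \subset\ E=X_{vs_0}\ \subset\ X=X_{vs_0s_3}.
\]
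The variety $E$ is a $\bbP^1$-bundle with section $X_v$, whose class is $h\equiv\omega_0-\omega_3$. By adjunction $E$ is Fano, and $3$ is the child of $0$. So $\pi_3(E)$ is smooth, and so is the $\bbP^1$-bundle $X$ over it. As in Lemma \ref{lem:step}, $H\equiv\alpha_3+h\equiv\omega_3-\omega_2-\omega_4$. Hence $X$ is Fano, and $p=3$ is its only node with children.

Let $d=\mathbf e_1+\mathbf e_2-\mathbf e_5-\mathbf e_6$ in the coroot lattice of $S_6$. Then $H\cdot d=-2$ and $\alpha_3\cdot d=0$. Suppose that rule (2) holds, so that $A_d=-\frac12\iota_*(\bF^2)_d\iota^*$.

The node $0$ is good for $E$ by (P1), so Proposition \ref{prop:log} computes $A_e^E$ for $e\leq d$. If $e_3=0$, it is a combination of the operators $\partial_u$ with constant coefficients, and it commutes with $h$. If $e_3=2$, it is $h$ times a combination with constant coefficients. If $e_3=1$, it is $h\partial_{s_e}$ when $e$ is a coroot, and zero otherwise. Let $j:X_v\to X$ be the inclusion. It follows that $A_d=j_*Zj^*$, where modulo operators with constant coefficients
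\[
Z=-\tfrac12\sum\partial_t\,h\,\partial_{t'} .
\]
Here $(t,t')$ runs over both orderings of $\{t_{16},t_{25}\}$ and of $\{t_{15},t_{26}\}$, and $t_{ab}$ denotes a transposition. The lengths add for the first pair, whose product is $z=vs_3=s_3v$. They do not add for the second pair. Identifying roots with coroots, we have $t(h)+t'(h)=2h+d$. By \eqref{eq:leib}, and again modulo constant coefficients,
\[
Z=-(h+\tfrac12d)\,\partial_z,\qquad[\partial_3,Z]=-\alpha_3\,\partial_v .
\]
The $\partial_u$ are linearly independent over $H_T^*(F\ell_6)$, so $[\partial_3,Z]\neq0$. Now $j_*$ is injective, $j^*$ is surjective, and both commute with $\partial_3$. Hence $[\partial_3,A_d]\neq0$, contradicting Proposition \ref{prop:descent}.
\end{proof}

\section{Closed formula and ring presentation in type $\ty A$}

\subsection{Proof of Theorem \ref{thm:A}}
We begin with three observations.
\begin{itemize}
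\item If $K$ has a listing, then no node of $K$ has two children in $K$, because an interior node is listed after one of its neighbours.
\item An end of $K$ with no parent in $K$ can be moved to the front of any listing.
\item $[E_p]$ commutes with $\partial_i$ unless $i=p$ or $i\in\Ch(p)$. In particular, the factors $\Theta_{K_1},\dots,\Theta_{K_r}$ commute.
\end{itemize}
Suppose that two listings first differ at some position, where they take opposite ends $a,b$ of the remaining interval. By induction on the length of that interval, we may assume that they continue as $a,b,\dots$ and $b,a,\dots$ with the same tail. If the tail is nonempty, then $\tau_a,\tau_b$ commute, and so do $\partial_a,\partial_b$. If it is empty, then $\tau_a\tau_b\partial_a=\tau_b\tau_a\partial_b$ by the braid relation. So $\Theta_K$ is independent of the listing.

Let $W_d=W_d^X$ be the operator on $H_T^*(F\ell_n)$ given by the right side of the theorem, and let $W_d=0$ if $d$ is not admissible. We prove $A_d(\sigma|_X)=(W_d\sigma)|_X$ by induction on $\dim X$, and then on $d$.

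Suppose that $\alpha_i\cdot d\geq1$ for a descent $i$. A descent is never adjacent to a separating node. So if $\alpha_i\cdot d\geq2$, then $d$ is admissible only when $d=\alpha_i^\vee$, and then $W_d=\partial_i$. If $\alpha_i\cdot d=1$, then $d$ is admissible exactly when $d-\alpha_i^\vee$ is, and $i$ can be listed first in its interval. If $i$ has a child in that interval, list the child second. We obtain $W_d=\partial_iW_{d-\alpha_i^\vee}\partial_i$, which agrees with rule (1).

Otherwise choose a terminal node $p$. It is of kind (T0) or (T1). By the proof of Proposition \ref{prop:classical},
\[
\log(1+\bF)=\bF_-+\bF_+-\bF_-\bF_+ .
\]
An admissible degree with $H\cdot d<0$ has $d_p=0$. Those with $H\cdot d=-1$ lie on one side of $p$. They are the same for $X$ and for $E$, and $W_d^X=HW_d^E$. Those with $H\cdot d=-2$ occur when $p$ has two children. They are the sums of one such degree $e$ on the left and one such degree $e'$ on the right, and $W_d^X=-HW_e^EW_{e'}^E$. This agrees with rule (2).

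In the last case, $d$ vanishes at $p$ and its neighbours. Then $W_d^X=W_d^E$ commutes with $\partial_p$, and $\iota^*A_d=A_d^E\iota^*$. So $A_d(\sigma|_X)-(W_d\sigma)|_X$ is killed by both $\iota^*$ and $\iota^*\partial_p$. It vanishes by \eqref{eq:one}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:pres}}
Here $x_j=c_1((V_j/V_{j-1})^\vee)$. By Theorem \ref{thm:A}, the operators $x_j\star$ preserve $H^*(X,\bbZ)[q]$. As the $x_j$ generate $H^*(X,\bbZ)$, the quantum product is defined over $\bbZ$.

Let $P_k=\prod_{j\leq k}(z+x_j)$, computed with the cup product. Then $\partial_kP_k=P_{k-1}$, and $\partial_jP_k=0$ for $j\neq k$. So if $A_dP_k\neq0$, then $d$ is a single interval, and all its listings start with $k$. Its other end, if different from $k$, must have its parent in the interval. Hence the only listing runs monotonically away from $k$. For the interval $[a,k]$, we use $\partial_{j+1}\eps_j=1$ when $j\leftarrow j+1$, and find
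\[
A_{[a,k]}P_k=\begin{cases}\eps_k\cup P_{a-1}&\text{if }a\leftarrow\dots\leftarrow k,\\0&\text{otherwise.}\end{cases}
\]
Since $x_{k+1}\cdot d=d_{k+1}-d_k$, we obtain
\begin{equation}\label{eq:rec}
P_{k+1}=(z+x_{k+1})\star P_k+\sum_{a\leftarrow\dots\leftarrow k}q_a\cdots q_k\,\eps_k\cup P_{a-1}.
\end{equation}

We convert the cup products into quantum products. There is nothing to do if $k$ is a descent. If $k\leftarrow k+1$, then $\eps_k\star P_{a-1}=\eps_k\cup P_{a-1}$. Indeed, a quantum term would come from an interval $[a-1,b]$ with $b\geq k$ and $b-1\to b$. Then $b>k$, and the monotone listing would put $k$ before its parent.

If $k-1\to k$, then only $a=k$ occurs in \eqref{eq:rec}. Among the degrees with $A_dP_{k-1}\neq0$, only $\alpha_{k-1}^\vee$ has $\eps_k\cdot d\neq0$. Therefore
\[
\eps_k\cup P_{k-1}=\eps_k\star P_{k-1}-q_{k-1}\,\eps_{k-1}\cup P_{k-2}.
\]
After iterating this, \eqref{eq:rec} becomes
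\[
P_{k+1}=(z+x_{k+1})\star P_k+\sum_{a\leq k}(M_X)_{a,k+1}\star P_{a-1}.
\]
This is the expansion of a leading principal minor of $z+M_X$ along its last column. So $\mathcal E_m^{[1,k]}$, evaluated with the quantum product, equals $c_m(V_k^\vee)$.

Now apply this to the image of $X$ under the duality $V_\bullet\mapsto V_\bullet^\perp$, which reflects the forest and sends $x_j$ to $-x_{n+1-j}$. Reflect the resulting matrix in its antidiagonal and conjugate it by $\operatorname{diag}((-1)^j)$. Modulo $\sum x_j=0$, this gives $-M_X$. Hence $\mathcal E_m^{[k+1,n]}$ evaluates to $c_m((\mathbb C^n/V_k)^\vee)$.

These Chern classes are those of $(V_k/F_{a_k})^\vee$ and $(F_{b_k}/V_k)^\vee$, so the stated relations hold. Smooth Schubert varieties in $F\ell_n$ are defined by inclusions, and at $q=0$ the relations generate the kernel of $\bbZ[x]\to H^*(X,\bbZ)$, by Gasharov and Reiner \cite[Theorems 1.1 and 3.1]{GR}. Since $QH^*(X,\bbZ)$ is free over $\bbZ[q]$ and the $q_i$ have positive degree, the graded Nakayama lemma completes the proof. \hfill$\Box$

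\end{document}
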